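\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Real}{\mathcal{R}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\title[Graphic slack ideals via logarithms]{Graphic slack ideals and projective uniqueness\\ via logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gouveia, Macchia, Thomas and Wiebe proved that the slack ideal of a polytope
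is graphic exactly when it is toric and the polytope is projectively unique.
We give a short, self-contained proof that treats both implications at once.
When the slack ideal is toric, the entrywise logarithm of the slack matrix
identifies the projective classes of realizations with a quotient of two real
vector spaces, and each side of the equivalence says that this quotient is
zero. It also follows that a polytope whose slack ideal is toric but not
graphic has uncountably many projectively distinct realizations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question about a polytope $P$ is how much of its geometry is fixed by
its face lattice. In the extreme case all realizations of $P$ are projectively
equivalent, and $P$ is called \emph{projectively unique}. The \emph{slack
ideal} $I_P$, defined in \cite{GPRT17}, makes the question algebraic: its
positive zeros, up to scaling, parametrize the realizations of $P$ up to
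projective equivalence \cite{GMTW19}.

Gouveia, Macchia, Thomas and Wiebe \cite{GMTW20} compared $I_P$ with the toric
ideal $T_P$ of the graph joining each vertex of $P$ to the facets that miss it,
and called $I_P$ \emph{graphic} when the two agree. Their main result
\cite[Theorem~4.4]{GMTW20} says that this happens exactly when $I_P$ is toric
and $P$ is projectively unique. Bogart, Gouveia and Torres \cite{BGT20} used it
to find families of projectively unique order polytopes, and Brandt and Wiebe
\cite{BW19} developed a parallel theory for matroids.

The proof in \cite{GMTW20} works with the cycles of the graph, and argues the
two implications separately. One normalizes a slack matrix along a spanning
forest (Lemma~5.2 there). The other combines the generation of $T_P$ by
chordless cycles (Lemma~3.3), a decomposition of binomials into closed walks
(Lemma~3.5), an analysis of minors through pairs of perfect matchings
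(Theorem~3.10), and a membership test for binomials (Lemma~3.1).

In this paper we reprove the result, as Theorem~\ref{thm:main}, with one lemma
of linear algebra in place of these five ingredients. In logarithmic
coordinates the positive zeros of a toric ideal form a linear space, and this
space determines the ideal. In the same coordinates, scaling a slack matrix
means translating it by a vector of the space that belongs to $T_P$. So if
$I_P$ is toric, the projective classes of realizations form the quotient of one
space by the other, and the theorem can be read off. No cycles, forests or
matchings appear, and no minor is ever expanded. The argument also describes
the realizations when $I_P$ is toric but not graphic (Corollary~\ref{cor:dim}).

We share with \cite{GMTW20} the starting point that projective uniqueness means
having a single scaling orbit of positive zeros. The interpretation of the
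toric ideal of the graph as the ideal of a scaling orbit appears, for matroids,
in \cite[Section~5]{BW19}. Linearizing binomial equations by logarithms is a
classical device, familiar from log-linear models in statistics; see
\cite{EHS12} for an instance in toric geometry. Our contribution is the
observation that this device alone gives the theorem from the orbit
description. We prove that description as well, so Theorem~\ref{thm:main}
depends only on textbook facts about polytopes.

\smallskip
\textbf{Organization of the paper.}
Section~\ref{sec:bg} fixes notation and proves the correspondence between
realizations and scaling orbits. Section~\ref{sec:toric} contains the lemma on
toric ideals. The theorem is proved in Section~\ref{sec:PU}, and
Section~\ref{sec:conclusion} closes with a question.

\section{Background: Slack Matrices and Realizations}\label{sec:bg}

Let $P\subset\RR^d$ be a $d$-polytope, $d\ge 1$, with vertices $p_1,\dots,p_v$
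and facets $F_1,\dots,F_f$, and put
\[
E=\{(i,j): p_i\notin F_j\}.
\]
We regard a vector indexed by $E$ as a $v\times f$ matrix that is zero outside
$E$.

A \emph{realization} of $P$ is a $d$-polytope $Q\subset\RR^d$ with $v$ labelled
vertices $q_1,\dots,q_v$ and $f$ labelled facets whose set of non-incident
pairs is again $E$. Write $\hat q=(1,q)\in\RR^{d+1}$. The $j$th facet
inequality of $Q$ reads $\ell_j(\hat q)\ge 0$, where the linear form $\ell_j$
is unique up to a positive factor. The matrix
\[
S_Q=\big(\ell_j(\hat q_i)\big)_{i,j}\in\RR^E_{>0}
\]
is a \emph{slack matrix} of $Q$. The vectors $\hat q_i$ span $\RR^{d+1}$, and
the map $(\ell_1,\dots,\ell_f):\RR^{d+1}\to\RR^f$ is injective because the cone
over $Q$ contains no line. In particular $\rank S_Q=d+1$.

Two realizations $Q,Q'$ are \emph{projectively equivalent} if a projective
transformation defined on all of $Q$ takes each $q_i$ to $q'_i$. The
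denominator of such a map has constant sign on $Q$, so the condition is that
\begin{equation}\label{eq:proj}
L\hat q_i=r_i\,\hat q'_i\quad(1\le i\le v)
\qquad\text{for some } L\in GL_{d+1}(\RR)\text{ and } r\in\RR^v_{>0}.
\end{equation}
Let $\Real(P)$ be the set of equivalence classes. The polytope $P$ is
\emph{projectively unique} if $\Real(P)$ has one element. Polytopes are
labelled here, as in \cite{GMTW19,GMTW20}; the unlabelled version is covered by
Corollary~\ref{cor:dim}.

Let $S_P(\xx)$ be the matrix with a variable $x_{ij}$ in each position
$(i,j)\in E$ and zeros elsewhere, and let $J\subseteq\CC[\xx]$ be generated by
its $(d+2)$-minors. The \emph{slack ideal} is
\[
I_P=\{g\in\CC[\xx] : \xx^u g\in J\text{ for some monomial }\xx^u\}.
\]
For an ideal $I$, write $\VV_+(I)$ for the set of its zeros whose coordinates
are all real and positive. Monomials do not vanish at such points, so
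\begin{equation}\label{eq:positive}
\VV_+(I_P)=\VV_+(J)=\{S\in\RR^E_{>0} : \rank S\le d+1\}.
\end{equation}
The group $H=\RR^v_{>0}\times\RR^f_{>0}$ acts on this set by \emph{scaling}
rows and columns, $s_{ij}\mapsto r_ic_js_{ij}$.

The next statement is known. It is \cite[Corollary~3.4]{GMTW19}, where it is
deduced from results of \cite{GGK13} and \cite{GPRT17}; see also \cite{Dob14}.
We include a direct proof. The use of the convex hull of the normalized rows
comes from \cite{GGK13,GMTW19}, and the argument with flags is a standard one.

We use the following properties of a $d$-polytope
\cite[Theorem~2.7]{Zie95}. Each face is the intersection of the facets that
contain it. Each \emph{flag}, or maximal chain of faces, has one face of every
dimension $-1,0,\dots,d$. Between two nested faces whose dimensions differ by
two there are exactly two other faces. Call two flags \emph{adjacent} if they
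differ in exactly one face. By the last property, the resulting \emph{flag
graph} is $d$-regular. It is also connected. Indeed, the flags through one
facet are connected by induction on $d$, two facets that share a ridge belong
to adjacent flags, and any two facets are linked through shared ridges because
the graph of the polar polytope is connected.

\begin{proposition}\label{prop:orbits}
The map $Q\mapsto S_Q$ induces a bijection $\Real(P)\to\VV_+(I_P)/H$.
\end{proposition}

\begin{proof}
Suppose $Q$ and $Q'$ satisfy \eqref{eq:proj}, and let $\ell_j$ and $\ell'_j$ be
their facet forms. Then $\ell'_j\circ L$ defines the $j$th facet of $Q$, so it
equals $c_j\ell_j$ for some $c_j>0$. Hence
\begin{equation}\label{eq:scaled}
c_j\,\ell_j(\hat q_i)=r_i\,\ell'_j(\hat q'_i)\qquad\text{for all } i,j,
\end{equation}
which says that $S_Q$ and $S_{Q'}$ lie in the same orbit. Conversely, assume
\eqref{eq:scaled} with all $r_i,c_j>0$. The injective linear maps
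$\Lambda=(c_j\ell_j)_j$ and $\Lambda'=(\ell'_j)_j$ satisfy
$\Lambda\hat q_i=r_i\Lambda'\hat q'_i$. They therefore have the same image, and
$L=(\Lambda')^{-1}\Lambda$ satisfies \eqref{eq:proj}. So the induced map is
well defined and injective.

For surjectivity, take $S\in\VV_+(I_P)$. No vertex lies on all facets, so we
may scale $S$ to make each of its rows $q_1,\dots,q_v\in\RR^f_{\ge0}$ sum to
one. Their convex hull $Q$ then has dimension $\rank S-1\le d$. To each face
$F$ of $P$ assign the face
\[
\widetilde F=\{y\in Q : y_j=0\text{ whenever }F\subseteq F_j\}
\]
of $Q$. This assignment preserves inclusion. Since $F$ is the intersection of
the facets containing it, $q_i\in\widetilde F$ if and only if $p_i\in F$, so
the assignment is injective. A flag of $P$ thus goes to a chain of $d+2$
distinct faces of $Q$. This forces $\dim Q=d$ and $\dim\widetilde F=\dim F$.

We obtain an injective, adjacency-preserving map from the flag graph of $P$ to
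that of $Q$. Both graphs are $d$-regular, so the image contains all neighbours
of its members, and by connectedness the map is onto. Hence
$F\mapsto\widetilde F$ is a bijection. In particular, the vertices of $Q$ are
the $v$ points $q_i$ and its facets are the $f$ sets
$\widetilde F_j=Q\cap\{y_j=0\}$. After identifying its affine hull with
$\RR^d$, the polytope $Q$ is a realization of $P$ with facet inequalities
$y_j\ge0$ and slack matrix $S$.
\end{proof}

\section{The positive zeros of a toric ideal}\label{sec:toric}

For $A\in\ZZ^{m\times n}$, let $I_A$ be the kernel of the homomorphism
\[
\CC[x_1,\dots,x_n]\to\CC[t_1^{\pm1},\dots,t_m^{\pm1}],
\qquad \xx^u\mapsto\mathbf t^{Au}.
\]
As in \cite[Section~3]{GMTW20}, the \emph{toric} ideals are those of the form
$I_A$. Let $\row(A)\subseteq\RR^n$ be the real row space of $A$, and let
$\log:\RR^n_{>0}\to\RR^n$ be the coordinatewise logarithm. The following lemma
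is classical; the first step of its proof is \cite[Lemma~4.1]{Stu96}.

\begin{lemma}\label{lem:log}
Let $A$ and $B$ be integer matrices with $n$ columns. Then
\begin{enumerate}
\item[(a)] $\log\VV_+(I_A)=\row(A)$, and
\item[(b)] $I_A=I_B$ if and only if $\row(A)=\row(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial lies in $I_A$ exactly when its coefficients sum to zero on every
fibre of $u\mapsto Au$. So $I_A$ is spanned by the binomials $\xx^u-\xx^w$ with
$u-w\in\ker A$. Such a binomial vanishes at $s\in\RR^n_{>0}$ exactly when
$\log s$ is orthogonal to $u-w$. The differences $u-w$ run through all integer
vectors of $\ker A$, and these span $\ker A$ because $A$ has integer entries.
Hence $\log\VV_+(I_A)=(\ker A)^\perp=\row(A)$, which is (a). For (b), the
spanning set shows that $\row(A)$ determines $I_A$, and (a) shows that $I_A$
determines $\row(A)$.
\end{proof}

\begin{definition}[\cite{GMTW20}]
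Let $A_P$ be the $(v+f)\times E$ matrix whose column $(i,j)$ has ones in rows
$i$ and $v+j$ and zeros elsewhere. This is the incidence matrix of the
bipartite graph with edge set $E$, the \emph{non-incidence graph} of $P$. Put
$T_P=I_{A_P}$. The ideal $I_P$ is \emph{graphic} if $I_P=T_P$.
\end{definition}

All that we need about $A_P$ is immediate from the definition:
\begin{equation}\label{eq:row}
\row(A_P)=\big\{(a_i+b_j)_{(i,j)\in E} : a\in\RR^v,\ b\in\RR^f\big\}.
\end{equation}

\section{Projective uniqueness and graphic slack ideals}\label{sec:PU}

\begin{theorem}[{\cite[Theorem~4.4]{GMTW20}}]\label{thm:main}
For every polytope $P$ the following are equivalent:
\begin{enumerate}
\item $I_P$ is graphic;
\item $I_P$ is toric and $P$ is projectively unique.
\end{enumerate}
\end{theorem}

\begin{proof}
Under either condition $I_P$ is toric, so we may assume $I_P=I_A$. By
Lemma~\ref{lem:log}(a), the logarithm maps $\VV_+(I_P)$ bijectively onto
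$\row(A)\subseteq\RR^E$. It turns scaling by $(r,c)\in H$ into translation by
$(\log r_i+\log c_j)_{(i,j)\in E}$, and by \eqref{eq:row} these vectors make up
$\row(A_P)$. So $\row(A_P)$, being the orbit of $0$, is a subspace of
$\row(A)$, and the orbits are its cosets. By Proposition~\ref{prop:orbits}, the
map $Q\mapsto\log S_Q$ induces a bijection
\begin{equation}\label{eq:quotient}
\Real(P)\;\longrightarrow\;\row(A)/\row(A_P).
\end{equation}
Thus $P$ is projectively unique if and only if $\row(A)=\row(A_P)$. By
Lemma~\ref{lem:log}(b), this holds if and only if $I_P=T_P$.
\end{proof}

The bijection \eqref{eq:quotient} holds for every toric slack ideal, so it also
measures the failure of projective uniqueness.

\begin{corollary}\label{cor:dim}
If $I_P$ is toric, then \eqref{eq:quotient} identifies $\Real(P)$ with a real
vector space of dimension
\[
k=\dim\CC[\xx]/I_P-\dim\CC[\xx]/T_P,
\]
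and $\Real(P)$ is uncountable unless $I_P$ is graphic. Consequently,
Theorem~\ref{thm:main} remains true if projective uniqueness is defined without
requiring the projective transformations to respect labels.
\end{corollary}

\begin{proof}
The Krull dimension of $\CC[\xx]/I_A$ is $\rank A$ \cite[Lemma~4.2]{Stu96},
which gives the value of $k$. A nonzero real vector space is uncountable.
Finally, uniqueness with labels implies uniqueness without them. In the other
direction, uniqueness without labels makes every realization equivalent to a
relabelling of $P$. Then $|\Real(P)|\le v!$, so $I_P$ is graphic if it is
toric.
\end{proof}

\begin{example}
Let $P$ be obtained from the vertex sum of two squares by splitting the common
vertex. According to the computation reported in \cite[Example~3.7]{GMTW20},
this $5$-polytope has a toric slack ideal of dimension $20$, while $T_P$ has
dimension $19$. By Corollary~\ref{cor:dim}, its projective classes of
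realizations are parametrized by a real line.
\end{example}

The original proof passes through a second theorem, which is of independent
interest. Let $\mathbf 1\in\RR^E$ be the all-ones vector. Following
\cite{GMTW20}, call $P$ \emph{morally $2$-level} if $\mathbf 1$ is a zero of
$I_P$. We did not need this notion, but its characterization can also be proved
without cycles or matchings.

\begin{proposition}[{\cite[Theorem~3.10]{GMTW20}}]
The inclusion $I_P\subseteq T_P$ holds exactly when $P$ is morally $2$-level.
\end{proposition}

\begin{proof}
By definition, $g\in T_P$ means that the substitution $x_{ij}=r_ic_j$ turns $g$
into the zero polynomial in $r$ and $c$. A polynomial is zero if it vanishes on
the positive orthant, so $T_P$ is the ideal of all polynomials that vanish on
the orbit $H\cdot\mathbf 1$. Hence $I_P\subseteq T_P$ if and only if
$H\cdot\mathbf 1\subseteq\VV_+(I_P)$. Since $\VV_+(I_P)$ is stable under $H$,
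this is equivalent to $\mathbf 1\in\VV_+(I_P)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The toric hypothesis entered the proof in two ways: it makes $\log\VV_+(I_P)$ a
linear space, and it lets us recover $I_P$ from that space. General slack
ideals are not the vanishing ideals of their positive zeros, as the Perles
polytope shows \cite[Section~5]{GMTW20}. Our argument does not decide whether
linearity alone rules out this behaviour.

\begin{problem}
If $\log\VV_+(I_P)$ is a linear subspace of $\RR^E$, must $I_P$ be toric?
\end{problem}

A positive answer would imply that every projectively unique, morally $2$-level
polytope has a graphic slack ideal, since for such a polytope
$\log\VV_+(I_P)=\row(A_P)$.

\end{document}
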